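\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[H\"older exponents for the special Lagrangian equation]{The H\"older exponents of singular solutions to the special Lagrangian equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yuan asked whether the gradient of a singular solution to the special Lagrangian equation can have a H\"older exponent other than $\frac13,\frac15,\frac17,\dots$. We prove that in dimension three it cannot, provided that the gradient graph is a $C^1$ submanifold. We also find a new kind of singularity, at which the solution is neither semiconvex nor semiconcave. It gives singular solutions in $W^{2,p}$ for all $p<\frac72$, and the exponent $\frac72$ is sharp in this class.
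\end{abstract}

\maketitle

\section{Introduction}

The special Lagrangian equation
\begin{equation}\label{SL}
F(D^2u):=\sum_{j=1}^n\arctan\lambda_j(D^2u)=\Theta
\end{equation}
comes from the calibrated geometry of Harvey and Lawson (\cite{HL}). Here the $\lambda_j$ are the eigenvalues and the phase $\Theta$ is a constant. The gradient graph $\Gamma=\{(x,Du(x))\}$ of a smooth solution minimizes volume in $\R^{2n}$. When $|\Theta|\geq(n-2)\frac\pi2$, viscosity solutions are analytic, by the Hessian estimates of Warren--Yuan (\cite{WaY1,WaY2}) and Wang--Yuan (\cite{WY2}). Chen--Shankar--Yuan (\cite{CSY}) proved the analyticity of convex solutions for every phase. In the subcritical range $|\Theta|<(n-2)\frac\pi2$, Mooney--Savin (\cite{MS}) constructed solutions that are not $C^1$. Recently, Bhattacharya--Orriols--Skorobogatova (\cite{BOS}) found a singular $C^{1,1}$ solution in dimension five.

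\medskip

This paper is about singular $C^1$ solutions when $n=3$ and $|\Theta|<\frac\pi2$. In this dimension Yuan (\cite{Y}) showed that $C^{1,1}$ solutions are analytic. Nadirashvili--Vl\u{a}du\c{t} (\cite{NV}) gave the first singular solutions, which are exactly $C^{1,1/3}$. Wang and Yuan then obtained a sequence of exponents.

\begin{theorem}[\cite{WY1}]\label{thmWY}
Let $|\Theta|<\frac\pi2$ and let $m\geq2$ be an integer. Near $0\in\R^3$ there is a viscosity solution of \eqref{SL} which is $C^{1,\frac1{2m-1}}$ and is not $C^{1,\alpha}$ for any $\alpha>\frac1{2m-1}$. It belongs to $W^{2,p}$ for $p<\frac{2m+1}{2m-2}$.
\end{theorem}

In \cite{WY1} they asked whether other exponents occur, in particular irrational ones. They also conjectured that $C^{1,\alpha}$ solutions with $\alpha>\frac13$ are analytic.

In these examples $\Gamma$ is smooth, and $u$ is singular only because a tangent plane of $\Gamma$ contains a vertical direction. Following the terminology of Fan (\cite{Fan}), we say that $u\in C^1$ is \emph{geometrically regular at} $x_0$ if $\Gamma$ is a $C^1$ submanifold of $\R^6$ near $(x_0,Du(x_0))$. The \emph{corank} at $x_0$ is then the dimension of the intersection of the tangent plane with $\{0\}\times\R^3$. Fan proved that semiconvex $W^{2,1}$ solutions have smooth gradient graphs, and deduced the $\frac13$ conjecture for them. The examples in \cite{NV,WY1} have corank one and are semiconvex up to sign.

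Our first result answers the question on exponents for all geometrically regular solutions, with no convexity assumption.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^3$ be a domain, let $|\Theta|<\frac\pi2$, and let $u\in C^1(\Omega)$ be a viscosity solution of \eqref{SL}. Suppose that $u$ is geometrically regular at $x_0$ and is not analytic near $x_0$.
\begin{itemize}
\item[(1)] There is an integer $m\geq2$ such that $u$ is $C^{1,\frac1{2m-1}}$ near $x_0$, and $u$ is not $C^{1,\alpha}$ in any neighborhood of $x_0$ if $\alpha>\frac1{2m-1}$.
\item[(2)] The corank at $x_0$ is one or two. In the first case $u$ is semiconvex or semiconcave near $x_0$. In the second case it is neither, and $x_0$ is isolated among the points of corank two.
\item[(3)] The function $u$ is not $W^{2,7/2}$ in any neighborhood of $x_0$.
\end{itemize}
\end{theorem}

Our second result shows that corank two does occur, with every exponent.

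\begin{theorem}\label{thm2}
Let $|\Theta|<\frac\pi2$ and let $m\geq2$ be an integer. Near $0\in\R^3$ there is a $C^1$ viscosity solution of \eqref{SL} which is analytic away from $0$, and is geometrically regular at $0$ with corank two and exponent $\frac1{2m-1}$. If $m\geq3$, it belongs to $W^{2,p}$ for all $p<3+\frac1{m-1}$.
\end{theorem}

The case $m=3$ shows that $\frac72$ is sharp in Theorem \ref{thm1}. The Sobolev exponents in Theorem \ref{thmWY} stay below $\frac52$, whereas those in Theorem \ref{thm2} exceed the dimension. For comparison, convex $W^{2,p}$ solutions with $p>3$ in $\R^3$ are smooth for $\det D^2u=1$ (Urbas \cite{U}) and for $\det D^2u=\Delta u$ (Bao--Chen \cite{BC}). Theorem \ref{thm2} with $\Theta=0$ shows that the second statement fails without convexity.

We do not settle the questions of Wang and Yuan at points where $\Gamma$ itself is singular. In particular, the $\frac13$ conjecture remains open. We know of no $C^1$ solution in dimension three with such a point. If $\Gamma$ is calibrated, such a point must have density at least two, see Proposition \ref{dens}.

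\medskip

Let us describe the proof. The case of corank one is elementary. It is close to the argument of Bhattacharya--Shankar (\cite{BS}) that is used in \cite{Fan}. In corank two, a partial Legendre transform turns the problem into a two-point estimate for a family of injective planar maps $D_yv(\cdot,t)$. We freeze the coefficients of the equation and compare $v$ with polynomials on shrinking regions, first on balls and then on two kinds of anisotropic boxes. The first comparison gives a harmonic polynomial, which a winding number argument reduces to a few possibilities. The other two exclude the degenerate possibilities. What remains is $D_y^2v=tE+\cdots$ with $E$ indefinite. In that case the exponent is determined by the vanishing order of a nonnegative function along lines, and this order is even. For Theorem \ref{thm2} we combine the Cauchy--Kovalevskaya theorem with a rotation of the graph, as in \cite{NV,WY1}.

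\section{Preliminary}

We write $z_j=x_j+iy_j$ for the coordinates of $\C^3=\R^3\times\R^3$. Subscripts on $u,v,w,g,h$ denote partial derivatives, except that $v_0$ will be the lowest order part of $v$. The letters $c$ and $C$ denote positive constants, and $A\asymp B$ means $cB\leq A\leq CB$. The winding number of a loop in $\C\setminus\{0\}$ is denoted by $\wind$.

We need three classical results.

\begin{proposition}[Morrey; see Section III.2 of \cite{HL}]\label{mor}
A three dimensional $C^1$ submanifold of $\C^3$ on which $\sum dx_j\wedge dy_j$ and $\im(e^{-i\Theta}dz_1\wedge dz_2\wedge dz_3)$ vanish is real analytic.
\end{proposition}

\begin{proposition}[Poincar\'e--Miranda]\label{PM}
Let $G^1,G^2$ be continuous on a closed rectangle. Suppose that $G^1$ is positive on one side and negative on the opposite side, and that the same holds for $G^2$ and the other pair of sides. Then $G^1$ and $G^2$ have a common zero.
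\end{proposition}

These sign conditions persist under small uniform perturbations.

\begin{proposition}[Glaeser's inequality]\label{gl}
If $a\geq0$ is $C^2$ on a closed ball, then $|Da|^2\leq Ca$ on the concentric ball of half the radius, where $C$ depends only on the radius and on $\|a\|_{C^2}$. If $a\geq0$ is $C^2$ on a circle, then $(a')^2\leq2a\max|a''|$.
\end{proposition}

Next we prove three lemmas.

\begin{lemma}\label{ord}
Suppose that $\|\varphi\|_{C^{N+1}([0,r])}\leq C_0$ and $\sum_{k\leq N}|\varphi^{(k)}(0)|\geq c_0$. If $r$ is small in terms of $N,c_0,C_0$, then
\[
cr^N\leq\max_{[0,r]}|\varphi|\leq\frac Cr\int_0^r|\varphi|,
\]
where $c$ and $C$ depend only on $N,c_0,C_0$.
\end{lemma}

\begin{proof}
On $[0,1]$, the function $s\mapsto\varphi(rs)$ is a polynomial of degree at most $N$ and of norm at least $cr^N$, plus an error $O(r^{N+1})$. All norms on the space of such polynomials are equivalent.
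\end{proof}

The following lemma is a variant of Gichev's theorem that two eigenfunctions with the same positive eigenvalue on a sphere have a common zero (\cite{G}).

\begin{lemma}\label{phase}
Let $f\not\equiv0$ be a complex valued homogeneous harmonic polynomial on $\R^3$. Suppose that $\wind f=0$ along every loop in $S^2\cap\{f\neq0\}$. Then $f$ is a constant multiple of a real polynomial.
\end{lemma}

\begin{proof}
On a component $U$ of $S^2\cap\{f\neq0\}$ we can write $f=\rho e^{i\phi}$ with $\rho>0$ and $\phi$ smooth and real valued. Since $f$ is an eigenfunction on $S^2$,
\[
\dv(\rho^2\nabla\phi)=\im(\bar f\Delta_{S^2}f)=0 .
\]
Let $\chi_\ve=\min\{1,(\rho-\ve)_+/\ve\}$, and test this equation with $\chi_\ve\arctan\phi$, which has compact support in $U$. As $|\nabla\rho|+\rho|\nabla\phi|\leq C$, we obtain
\[
\int_U\chi_\ve\frac{\rho^2|\nabla\phi|^2}{1+\phi^2}\leq\frac\pi2\int_U\rho^2|\nabla\phi||\nabla\chi_\ve|\leq C\,|\{\ve<\rho<2\ve\}| .
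\]
The right side tends to zero with $\ve$, so $\phi$ is constant on $U$. For this constant, the polynomial $\im(e^{-i\phi}f)$ vanishes on an open cone, hence everywhere.
\end{proof}

\begin{lemma}\label{graph}
Under the assumptions of Theorem \ref{thm1}, $\Gamma$ is an analytic special Lagrangian submanifold near $(x_0,Du(x_0))$. After an orthogonal change of coordinates in $\R^3$, the tangent plane at that point is spanned by the vectors $\cos\theta_j\,\partial_{x_j}+\sin\theta_j\,\partial_{y_j}$, where either
\begin{itemize}
\item[(a)] $|\theta_1|=\frac\pi2$ and $|\theta_2|,|\theta_3|<\frac\pi2$, or
\item[(b)] $(\theta_1,\theta_2,\theta_3)=(\frac\pi2,-\frac\pi2,\Theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The projection $\Gamma\to\Omega$ is injective. By the constant rank theorem it has rank three on a dense open set. At the corresponding points $u$ is $C^2$ and solves \eqref{SL} classically. By continuity, the two forms in Proposition \ref{mor} vanish on $\Gamma$, so $\Gamma$ is analytic.

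The tangent plane at $(x_0,Du(x_0))$ is a limit of graphs of symmetric matrices $M$ with $F(M)=\Theta$. So it has a basis of the stated form, with $|\theta_j|\leq\frac\pi2$ and $\sum\theta_j=\Theta$. Since $|\Theta|<\frac\pi2$, each of the values $\pm\frac\pi2$ occurs at most once. At least one of them occurs, because $u$ is not analytic near $x_0$.
\end{proof}

\section{Main theorem and the key lemma}

Let $v(y,t)$ be real analytic near $0\in\R^2\times\R$, where $y=(y_1,y_2)$. Set
\[
\Phi_t(y)=D_yv(y,t),\qquad Q=D_y^2v .
\]
We call $v$ \emph{admissible} if the following conditions hold near the origin.
\begin{itemize}
\item[(A1)] The lowest order homogeneous part $v_0$ of $v$ is harmonic and has degree $d\geq3$.
\item[(A2)] $\det Q\leq0$.
\item[(A3)] Each map $\Phi_t$ is injective.
\end{itemize}
Condition (A3) implies that $\det Q\not\equiv0$. Parts (1) and (2) of Theorem \ref{thm1} reduce to the following statement.

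\begin{theorem}[Main Theorem]\label{mthm}
If $v$ is admissible, then there is an integer $m\geq2$ such that
\begin{equation}\label{low}
|\Phi_t(y)-\Phi_t(y')|\geq c|y-y'|^{2m-1}
\end{equation}
for all small $y,y',t$, while
\begin{equation}\label{up}
|\Phi_t(y)-\Phi_t(0)|\leq C|y|^{2m-1}
\end{equation}
along a sequence $(y,t)\to0$ with $y\neq0$. Moreover, the origin is an isolated zero of $Q$.
\end{theorem}

Its proof rests on a normal form.

\begin{lemma}[Key Lemma]\label{key}
If $v$ is admissible, then there is a symmetric matrix $E$ with $\det E<0$ such that
\[
Q(y,t)=tE+O(|y|^2+t^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}, parts (1) and (2)]
We may assume that $x_0=0$, $u(0)=0$ and $Du(0)=0$. Since $du=\sum y_jdx_j$ on $\Gamma$, the function $u$ is analytic as a function on $\Gamma$. We treat the two cases of Lemma \ref{graph} in turn.

\smallskip
\emph{Case (a).} The functions $(y_1,x_2,x_3)$ are analytic coordinates on $\Gamma$. In these coordinates $w=x_1y_1-u$ satisfies $w_1=x_1$. As $\Gamma$ is a graph over $\Omega$, the function $w_1$ is strictly monotone in $y_1$. By continuity, the direction of monotonicity does not depend on $(x_2,x_3)$. So $w_{11}$ does not change sign, and $w_{11}(\cdot,0,0)$ vanishes at $0$ to a finite even order $2m-2\geq2$. Lemma \ref{ord} gives
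\[
|w_1(y_1,x_2,x_3)-w_1(y_1',x_2,x_3)|\geq c|y_1-y_1'|^{2m-1}.
\]
Hence any two points of $\Gamma$ near $0$ satisfy $|y_1-y_1'|^{2m-1}\leq C|x-x'|$. Since $Du$ is a Lipschitz function of the coordinates, $u$ is $C^{1,\frac1{2m-1}}$. The exponent is optimal, because $|x_1|\asymp|y_1|^{2m-1}$ when $x_2=x_3=0$. If $w_{11}\geq0$, then near $0$ we have $u(x)=\max_{|y_1|\leq\delta}(x_1y_1-w)$ for a small $\delta$, so $u$ is semiconvex. If $w_{11}\leq0$, then $u$ is semiconcave in the same way.

\smallskip
\emph{Case (b).} Now $(y_1,y_2,x_3)$ are analytic coordinates. With $w=x_1y_1+x_2y_2-u$, the graph is given by
\begin{equation}\label{par}
x_1=w_1,\qquad x_2=w_2,\qquad y_3=-w_3 .
\end{equation}
On it we have
\begin{equation}\label{dz}
dz_1\wedge dz_2\wedge dz_3=-\det(I-iD^2w)\,dy_1\wedge dy_2\wedge dx_3 .
\end{equation}
So $F(D^2w)\equiv-\Theta$ modulo $\pi$. Since $D^2w(0)=\operatorname{diag}(0,0,-\tan\Theta)$, it follows that
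\begin{equation}\label{weq}
F(D^2w)=-\Theta .
\end{equation}
Put
\begin{equation}\label{vdef}
x_3=t\cos\Theta,\qquad v=w+\tfrac12x_3^2\tan\Theta .
\end{equation}
Then $v$ vanishes to order at least three, and \eqref{weq} gives $v_{11}+v_{22}+v_{tt}=O(|D^2v|^2)$. Condition (A3) holds because $\Gamma$ is a graph over $\Omega$. In particular $v\not\equiv0$, and (A1) follows.

Where $\det Q\neq0$, the upper left $2\times2$ block of $D^2u$ is $Q^{-1}$. Both eigenvalues of this block are large in absolute value near $0$. If they had the same sign, then by interlacing $D^2u$ would have two large eigenvalues of that sign. This contradicts $|\Theta|<\frac\pi2$. So (A2) holds and $v$ is admissible.

For two points of $\Gamma$ near $0$, \eqref{low} gives
\[
c|y-y'|^{2m-1}\leq|\Phi_t(y)-\Phi_{t'}(y')|+C|t-t'|\leq C|x-x'| .
\]
Thus $u$ is $C^{1,\frac1{2m-1}}$, and \eqref{up} shows that the exponent is optimal. By Lemma \ref{key}, the eigenvalues of $Q(0,t)^{-1}$ tend to $+\infty$ and $-\infty$ as $t\to0$. So $u$ is neither semiconvex nor semiconcave. Finally, the corank at a nearby point is $\dim\ker Q$, so the origin is an isolated point of corank two.
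\end{proof}

Part (3) of Theorem \ref{thm1} is proved in Section \ref{further}. We now derive the main theorem from the key lemma.

\begin{proof}[Proof of Theorem \ref{mthm}]
\emph{Step 1: a function of one sign.} By Lemma \ref{key}, for each small $t$ we may use $\eta=\partial_t\Phi_t(y)$ as a coordinate in place of $y$. The change of coordinates is analytic in all variables. In this coordinate
\[
\Phi_{t+\theta}=V(\eta,t)+\theta\eta+\theta^2R(\eta,t,\theta),
\]
where $V$ and $R$ are analytic and $D_\eta V(0,0)=0$. For $e=(\cos\vt,\sin\vt)$ and $e^\perp=(-\sin\vt,\cos\vt)$, define functions of $(\eta,t,\vt)$ by
\[
T=e\cdot\partial_eV,\qquad S=e^\perp\cdot\partial_eV .
\]
Directional derivatives are taken in $\eta$. Since $T+\partial_\vt S=e^\perp\cdot\partial_{e^\perp}V$, we have
\begin{equation}\label{id}
\partial_e(T+\partial_\vt S)=\partial_{e^\perp}S .
\end{equation}

Let $I$ be the segment from $\eta$ to $\eta+re$, and let a bar denote the average over $I$. The increment of $\Phi_{t+\theta}$ along $I$ is $rX$, where
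\begin{equation}\label{X}
X=(\bar T+\theta)e+\bar Se^\perp+\theta^2\,\overline{\partial_eR}
\end{equation}
is analytic in all variables, also at $r=0$. The equation $e\cdot X=0$ has a unique small solution $\theta^*$, which is $\bar T$ times an analytic function. At $\theta=\theta^*$ we therefore have
\begin{equation}\label{Psi}
X=\Psi e^\perp,\qquad\Psi=\bar S+b\,\bar T^2,
\end{equation}
with $b$ analytic. By (A3), $\Psi\neq0$ when $r>0$. The set of parameters with $r>0$ is connected. Hence the function
\begin{equation}\label{a}
a:=\Psi|_{r=0}=S+b|_{r=0}\,T^2
\end{equation}
does not change sign.

\smallskip
\emph{Step 2: control of $T$.} We now restrict to $|\eta|,|t|,r\leq\delta$. The constants below do not depend on the small number $\delta$. At $(\eta,t)=0$ the functions $a,S,T$ vanish for every $\vt$. So they and their $\vt$-derivatives are $O(\delta)$. Proposition \ref{gl} gives $|D_\eta a|^2\leq C|a|$ and $|\partial_\vt a|^2\leq C\delta|a|$. By \eqref{a},
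\begin{equation}\label{DS}
|D_\eta S|\leq C\big(|a|^{1/2}+|T|\big),\qquad|\partial_\vt S|\leq C\delta^{1/2}\big(|a|^{1/2}+|T|\big).
\end{equation}
Let $A=\max_I|a|$. Integrating \eqref{id} along $I$ and using \eqref{DS}, we get
\[
\osc_IT\leq C\delta^{1/2}\big(A^{1/2}+\max_I|T|\big).
\]
For small $\delta$ this implies
\begin{equation}\label{T}
\max_IT^2\leq8\min_IT^2+C\delta A .
\end{equation}

\smallskip
\emph{Step 3: the integer $m$.} Take $(\eta,t)=0$, so that $\min_IT^2=0$. Then \eqref{T}, \eqref{a} and \eqref{Psi} give $|\Psi|\leq CA$. As $\Psi\neq0$, the function $\rho\mapsto a(\rho e,0,\vt)$ does not vanish identically. Let $N(\vt)$ be its order of vanishing at $\rho=0$. This is a positive even integer, and it is upper semicontinuous in $\vt$. Define $m\geq2$ by
\begin{equation}\label{m}
2m-2=\max_\vt N(\vt).
\end{equation}
In a direction where the maximum is attained, $|\Psi|\leq Cr^{2m-2}$. So the increment of $\Phi_{\theta^*}$ along $I$ is $O(r^{2m-1})$. This proves \eqref{up}.

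\smallskip
\emph{Step 4: the lower bound.} By compactness of the circle, $\sum_{k\leq2m-2}|\partial_e^ka|\geq c$ for all $\vt$ when $\delta$ is small. We apply Lemma \ref{ord}, then \eqref{a} and \eqref{T}. Since $\min_I|T|\leq|\bar T|$, we obtain
\[
cr^{2m-2}\leq A\leq C|\bar a|\leq C|\bar S|+C\bar T^2+C\delta A .
\]
The last term can be absorbed, so $|\bar S|+|\bar T|\geq cr^{2m-2}$. Now \eqref{X} with $\theta=0$ gives \eqref{low}.

\smallskip
\emph{Step 5: the zeros of $Q$.} At a zero of $Q$ we have $D_\eta V=0$, so $a=T=0$ for all $\vt$. By \eqref{DS}, $D_\eta S=0$ there for all $\vt$. Then \eqref{id} gives $\partial_eT=0$. Thus $\partial_e^2V=0$ for all $e$, and therefore $D_yQ=0$ at that point.

Suppose that the origin is not an isolated zero. The curve selection lemma gives a nonconstant analytic arc in $\{Q=0\}$ that starts at $0$. Along it $\dot t\,\partial_tQ=0$. Since $\partial_tQ(0)=E$, the coordinate $t$ is constant on the arc. Then $\Phi_t$ is constant on it too, which contradicts (A3).
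\end{proof}

The key lemma is a consequence of the following claim.

\begin{clm}\label{clm}
Let $v$ be admissible.
\begin{itemize}
\item[(1)] We have $D_y^2v_0=PE$. Here $P\not\equiv0$ is a real homogeneous harmonic polynomial, and $E\neq0$ is a constant symmetric matrix with $\det E\leq0$.
\item[(2)] If $v_0$ does not depend on $y_2$, then it is a multiple of $3ty_1^2-t^3$.
\item[(3)] The polynomial $v_0$ is not a multiple of $3ty_1^2-t^3$.
\end{itemize}
\end{clm}

\begin{proof}[Proof of the key lemma]
Rotations of $y$ preserve admissibility. So in (1) we may take $E=\operatorname{diag}(\ve_1,\ve_2)$ with $\ve_1\neq0$. Then $\partial_1\partial_2v_0=0$, and differentiating this gives $\ve_1\partial_2P=\ve_2\partial_1P=0$.

Suppose that $\ve_2=0$. Then $\partial_2v_0$ depends only on $t$. It is harmonic and homogeneous of degree $d-1\geq2$, so it vanishes. This contradicts (2) and (3).

Hence $\det E<0$, and $P$ depends only on $t$. It is harmonic and homogeneous of degree $d-2\geq1$. So $d=3$ and $P$ is a nonzero multiple of $t$.
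\end{proof}

\section{Properties of the blow-up polynomials}

This section proves Claim \ref{clm}. Each of its three parts uses a different rescaling of $v$. Conditions (A2) and (A3) are preserved when $v,y_1,y_2,t$ are multiplied by nonzero constants.

\begin{proof}[Proof of Claim \ref{clm} (1)]
Identify $\R^2$ with $\C$, and put
\[
\tau=v_{11}+v_{22},\qquad f=v_{11}-v_{22}-2iv_{12}.
\]
Then
\begin{equation}\label{Qe}
Qe=\tfrac12(\tau e+\bar f\bar e)\quad\text{for }e\in\C,\qquad|f|^2=\tau^2-4\det Q\geq\tau^2 .
\end{equation}
Let $B$ be a small ball about the origin. We first show that $\wind f=0$ along every loop in $B\cap\{f\neq0\}$.

For small $\ve>0$ consider
\[
X_\ve(y,t,e)=\frac{\Phi_t(y+\ve e)-\Phi_t(y)}\ve\qquad\text{on }B\times S^1 .
\]
By (A3) this function has no zero, and it converges uniformly to $Qe$ as $\ve\to0$. Fix a point of $B$ where $\det Q<0$. At that point the map $e\mapsto X_\ve$ has degree $-1$ for small $\ve$. Since $B$ is contractible,
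\begin{equation}\label{wind}
\wind X_\ve=-\wind e
\end{equation}
along every loop in $B\times S^1$.

Take a loop in $B\cap\{f\neq0\}$ and run through it twice. Along the doubled loop there is a continuous loop $e$ in $S^1$ with $fe^2=i|f|$. By \eqref{Qe},
\[
\bar e\,Qe=\tfrac12(\tau-i|f|),
\]
which stays in the open lower half plane. Hence $\wind X_\ve=\wind Qe=\wind e$ for small $\ve$. Comparing with \eqref{wind}, we get $\wind e=0$. So $\wind f=0$.

Let $f_0$ and $\tau_0$ be formed from $v_0$ in the same way. They are the limits of $r^{2-d}f(r\,\cdot)$ and $r^{2-d}\tau(r\,\cdot)$ as $r\to0$. So they are homogeneous harmonic polynomials with $|\tau_0|\leq|f_0|$, and $\wind f_0=0$ along every loop in $S^2\cap\{f_0\neq0\}$. If $f_0$ vanished identically, then $D_y^2v_0=0$ and $\partial_t^2v_0=0$, which is impossible for $d\geq3$. By Lemma \ref{phase}, $f_0=e^{i\gamma}P$ with $\gamma$ constant and $P$ real.

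Since $|\tau_0|\leq|P|$, the polynomial $P+i\tau_0$ takes no nonzero imaginary value. So Lemma \ref{phase} applies to it as well, and shows that $\tau_0$ is a constant multiple of $P$. Thus $D_y^2v_0=PE$ with $E$ constant. Finally, (A2) gives $\det E\leq0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm} (2)]
Write
\[
v=\sum_{i,j}y_2^j\,P_{ij}(y_1,t),
\]
with $P_{ij}$ homogeneous of degree $i$. Then $P_{d0}=v_0$, and all other nonzero terms have $i+j>d$. Some nonzero term has $i<d$, since otherwise $\Phi_0$ would vanish on the $y_2$-axis. So the number
\[
\sigma=\max\Big\{\frac{d-i}j:\ P_{ij}\not\equiv0,\ i<d\Big\}
\]
is well defined and lies in $(0,1)$. Every nonzero term satisfies $i+\sigma j\geq d$. Hence, as $r\to0$,
\[
v^r:=r^{-d}v(ry_1,r^\sigma y_2,rt)\longrightarrow W:=\sum_{i+\sigma j=d}y_2^jP_{ij}
\]
in $C^\infty_{\rm loc}(\R^3)$. The polynomial $W$ differs from $v_0$, by the choice of $\sigma$. It has no term with $j=1$, because $\sigma$ is not an integer. So
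\[
W=v_0+y_2^j\,q(y_1,t)+O(y_2^{j+1})
\]
for some $j\geq2$ and some homogeneous polynomial $q\not\equiv0$ of degree $d-\sigma j$. By (A2),
\[
0\geq\det D_y^2W=j(j-1)\,y_2^{j-2}\,q\,\partial_1^2v_0+O(y_2^{j-1}).
\]
The product $q\,\partial_1^2v_0$ is not identically zero. Therefore
\begin{equation}\label{even}
j\text{ is even},\qquad q\,\partial_1^2v_0\leq0 .
\end{equation}

Suppose that $\partial_1^2v_0(\cdot,1)$ changes sign. Then the polynomial $\partial_1v_0(\cdot,1)$ takes infinitely many values at least twice. So it takes some value $\kappa$ at two points $s_1\neq s_2$ at which neither $q(\cdot,1)$ nor $\partial_1^2v_0(\cdot,1)$ vanishes. On the plane $t=1$,
\[
\partial_1W-\kappa=\partial_1v_0-\kappa+O(y_2^j),\qquad\partial_2W=y_2^{j-1}\big(jq+O(y_2)\big),
\]
and $j-1$ is odd. Hence these two functions satisfy the sign conditions of Proposition \ref{PM} on disjoint thin rectangles about $(s_1,0)$ and $(s_2,0)$. For small $r$, the map $D_yv^r(\cdot,1)$ then takes the value $(\kappa,0)$ in both rectangles. This contradicts (A3).

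So $\partial_1^2v_0$ does not change sign in the half plane $t>0$. It is a nonzero homogeneous harmonic polynomial in $(y_1,t)$ of positive degree. Hence it is a multiple of $t$, and $v_0$ is a multiple of $3ty_1^2-t^3$.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm} (3)]
Suppose, after multiplying $v$ by a constant, that $v_0=\frac12ty_1^2-\frac16t^3$. We keep the notation of the previous proof. By \eqref{even}, $tq\leq0$. As $q$ is homogeneous of degree at most two, it is a negative multiple of $t$. So $j=2\nu$ and $\sigma=1/\nu$ for an integer $\nu\geq2$.

Give $y_1,y_2,t$ the weights $\nu,1,\nu$. Every monomial of $v$ has weight at least $3\nu$. After rescaling $y_2$ by a constant, the terms of weight $3\nu$ that contain $t$ add up to
\[
tg-\frac{t^3}6,\qquad\text{where}\quad g=\frac{y_1^2}2-\frac{y_2^{2\nu}}{2\nu(2\nu-1)} .
\]
By (A3), $v(\cdot,0)\not\equiv0$. Let $h\not\equiv0$ be its part of lowest weight, and let $L\geq3\nu$ be that weight. Consider
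\[
\tilde v^r=r^{-L}v(r^\nu y_1,ry_2,r^{L-2\nu}t).
\]
A monomial of weight $\omega$ and of degree $k$ in $t$ is multiplied by $r$ to the power
\[
(\omega-3\nu)+(k-1)(L-3\nu).
\]
This power equals $\omega-L$ when $k=0$, so it is nonnegative for every monomial of $v$. Inspecting the cases of equality, we find that
\[
D_y\tilde v^r\longrightarrow t\,Dg+Dh\qquad\text{in }C^\infty_{\rm loc}(\R^3).
\]
By (A2), $(t+h_{11})(h_{22}-ty_2^{2\nu-2})\leq h_{12}^2$ for every $t\in\R$. Maximizing the left side over $t$ gives
\begin{equation}\label{pencil}
\big|h_{22}+y_2^{2\nu-2}h_{11}\big|\leq2|y_2|^{\nu-1}|h_{12}| .
\end{equation}

Next we show that $h_{12}$ does not change sign. Otherwise, let $y(s)$, $0\leq s\leq1$, be a segment with $h_{12}(y(0))<0<h_{12}(y(1))$. Fix a small $\ve>0$. The increment of $t\,Dg+Dh$ from $y(s)$ to $y(s)+(\ve,0)$ is
\[
\ve\,\big(t+h_{11}(y(s))+O(\ve),\ h_{12}(y(s))+O(\ve)\big),
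\]
and the error terms do not depend on $t$. For large $t_0$, the two components satisfy the sign conditions of Proposition \ref{PM} on the rectangle $|t|\leq t_0$, $0\leq s\leq1$. So for small $r$ the corresponding increment of $D_y\tilde v^r$ has a zero. This contradicts (A3).

Replacing $h$ by $-h$ in \eqref{pencil} if necessary, we may thus write $h_{12}$ in place of $|h_{12}|$. Lemma \ref{alg} in the appendix now gives $h\equiv0$, a contradiction.
\end{proof}

\section{Some further discussion}\label{further}

We first finish the proof of Theorem \ref{thm1}, then construct the examples, and finally discuss the assumption of geometric regularity.

In the coordinates \eqref{par} and \eqref{vdef}, put $K=-\det Q$. Then $dx=\cos\Theta\,K\,dy\,dt$. Where $K>0$ we have $|D^2u|\asymp|Q^{-1}|=|Q|/K$. So, on corresponding neighborhoods of the origin,
\begin{equation}\label{sob}
\int|D^2u|^p\,dx\asymp\int|Q|^pK^{1-p}\,dy\,dt ,
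\end{equation}
where both integrals are taken over the set $K>0$, which has full measure.

\begin{proof}[Proof of Theorem \ref{thm1}, part (3)]
Let $p=\frac72$. In case (a), $u_{11}=1/w_{11}$ and $dx=|w_{11}|\,dy_1dx_2dx_3$. Since $w_{11}$ vanishes at $0$ and does not change sign, $|w_{11}|\leq C(y_1^2+x_2^2+x_3^2)$. So $\int|w_{11}|^{1-p}$ diverges.

In case (b), make a linear change of $y$ so that $E=D^2(y_1y_2)$. This does not affect Step 1 of the proof of Theorem \ref{mthm}, and it changes \eqref{sob} only by constants. Let $h$ be the lowest order homogeneous part of $v(\cdot,0)$. Its degree $L$ is at least four, by Lemma \ref{key}. At $t=0$ we have $\eta=(y_2,y_1)+O(|y|^2)$ and $T=O(|y|^{L-2})$. Hence \eqref{a} gives
\begin{equation}\label{alead}
a=h_{22}\cos^2\vt-h_{11}\sin^2\vt+O(|y|^{L-1}).
\end{equation}
Since $a$ has one sign, we have $h_{11}\geq0\geq h_{22}$ or the reverse. These two polynomials do not both vanish identically, so $L$ is even.

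Suppose that $L\geq6$. On the set $|t|\leq|y|^4$ we have $|Q|\leq C|y|^4$. Since $K\leq|Q|^2$, the right side of \eqref{sob} is at least $c\int|y|^{4(2-p)+4}dy=c\int|y|^{-2}dy=\infty$.

Suppose that $L=4$. The signs of $h_{11}$ and $h_{22}$ force the coefficient of $y_1^2y_2^2$ to vanish, and then also those of $y_1^3y_2$ and $y_1y_2^3$. So $h=\beta_1y_1^4+\beta_2y_2^4$, and we may assume that $\beta_2\neq0$. On the set $|y_1|\leq|y_2|^{3/2}$, $|t|\leq|y_2|^{5/2}$ we have
\[
v_{11}=O(|y_2|^3),\qquad v_{12}=O(|y_2|^{5/2}),\qquad|v_{22}|\asymp y_2^2 .
\]
Thus $K\leq C|y_2|^5$ there. The right side of \eqref{sob} is at least
\[
c\int|y_2|^{2p+5(1-p)+4}\,dy_2=c\int|y_2|^{-3/2}\,dy_2=\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $l=\max\{m-1,2\}$ and
\[
h=y_1^{2m}-y_2^{2m}+\ve\big(y_1^2y_2^{2l}-y_1^{2l}y_2^2\big).
\]
For a small fixed $\ve>0$ and small $y$,
\begin{equation}\label{hex}
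h_{11}\geq c|y|^{2l},\qquad-h_{22}\geq c|y|^{2l},\qquad|h_{12}|\leq C|y|^{2l}.
\end{equation}
Indeed, for $m=2$ we have $h_{11}=12y_1^2(1-\ve y_2^2)+2\ve y_2^4$. For $m\geq3$, Young's inequality bounds the negative term of $h_{11}$ by $\ve y_2^{2l}+C\ve y_1^{2l}$. The bound for $h_{22}$ follows by symmetry.

By the Cauchy--Kovalevskaya theorem, \eqref{weq} has an analytic solution $w$ near $0$ for which the function $v$ in \eqref{vdef} satisfies
\[
v(y,0)=h(y),\qquad v_t(y,0)=y_1y_2,\qquad D^2v(0)=0 .
\]
Then $Q=D^2h+tD^2(y_1y_2)+O(t^2)$. Let a bar denote the average over the segment from $y$ to $y'$ at fixed $t$, and let $\rho=\max\{|y|,|y'|\}$. By \eqref{hex}, for small $\rho$ and $t$,
\begin{equation}\label{detbar}
-\det\bar Q\geq(t+\bar h_{12})^2-\bar h_{11}\bar h_{22}-C(\rho+|t|)t^2\geq c(t^2+\rho^{4l}).
\end{equation}
Since $\Phi_t(y)-\Phi_t(y')=\bar Q(y-y')$, the function $v$ is admissible. Taking $y'=y$ shows that $K>0$ away from the origin.

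Consequently $(y_1,y_2,x_3)\mapsto(w_1,w_2,x_3)$ is a homeomorphism between neighborhoods of $0$, and an analytic diffeomorphism away from $0$. Define $u=x_1y_1+x_2y_2-w$ as a function of $x$. Away from $0$ it is analytic, with $Du=(y_1,y_2,-w_3)$. This gradient extends continuously to $0$. So $u\in C^1$, and its gradient graph is the analytic submanifold \eqref{par}, which has corank two at $0$.

By \eqref{dz} and \eqref{weq}, $F(D^2u)\equiv\Theta$ modulo $\pi$ away from $0$. As $x\to0$, the eigenvalues of the block $Q^{-1}$ tend to $+\infty$ and $-\infty$. By interlacing, so do the largest and smallest eigenvalues of $D^2u$. Hence $|F(D^2u)|\leq\frac\pi2+o(1)$, and therefore $F(D^2u)=\Theta$ in a punctured neighborhood of $0$.

On the $x_1$-axis $u=c|x_1|^{\frac{2m}{2m-1}}$, and on the $x_2$-axis $u=-c|x_2|^{\frac{2m}{2m-1}}$. So no $C^2$ function touches $u$ at $0$ from either side, and $u$ is a viscosity solution.

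To compute the exponent, we evaluate \eqref{alead} at $y=s(\sin\vt,\cos\vt)$, using the part of $h$ of degree $2m$. For $m\geq3$ we use \eqref{hex}. For $m=2$ the leading term is $-12s^2(\sin^4\vt+\cos^4\vt)$. In both cases $N(\vt)=2m-2$ for all $\vt$. By \eqref{m}, the exponent is $\frac1{2m-1}$.

Finally, let $m\geq3$. Then $|Q|\leq C(|t|+|y|^{2m-2})$, and \eqref{detbar} gives $K\geq c(|t|+|y|^{2m-2})^2$. By \eqref{sob},
\[
\int|D^2u|^p\,dx\asymp\int(|t|+|y|^{2m-2})^{2-p}\,dy\,dt .
\]
This is finite exactly when $p<3+\frac1{m-1}$. Since $Du$ is continuous, and smooth away from one point, $u\in W^{2,p}$ for these $p$.
\end{proof}

\medskip

Geometric regularity can be checked by a density condition. The following statement is a direct combination of known results. Its first assumption holds, for example, for solutions in $C^1\cap W^{2,3}$.

\begin{proposition}\label{dens}
Let $u\in C^1(\Omega)$. Suppose that $\Gamma$ is the support of a special Lagrangian integral current without boundary in $\Omega\times\R^3$. If the density of this current at $(x_0,Du(x_0))$ is less than two, then $u$ is geometrically regular at $x_0$.
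\end{proposition}

\begin{proof}
Let $\mathbf C$ be a tangent cone at that point. It is special Lagrangian, and its density is less than two everywhere. A tangent cone of $\mathbf C$ at a nonzero point is the product of a line and a two dimensional area minimizing cone. The latter is a sum of planes, so its density is an integer, hence one. By Allard's theorem (\cite{A}), $\mathbf C$ is a multiplicity one cone over a smooth closed surface $\Sigma$.

For such a tangent cone, Simon's uniqueness theorem (\cite{S}) shows that near the point $\Gamma$ is homeomorphic to the cone over $\Sigma$. As $\Gamma$ is a topological $3$-manifold, $\Sigma$ has the homology of $S^2$, so it is a sphere. A special Lagrangian cone in $\C^3$ whose link is a sphere is a plane (\cite{H}). So the density is one, and Allard's theorem applies to $\Gamma$.
\end{proof}

\section{Appendix}

Here we prove the statement on polynomials that was used in Claim \ref{clm} (3). It is false for $\nu=1$, which is why the examples in Theorem \ref{thm2} exist.

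\begin{lemma}\label{alg}
Let $\nu\geq2$ and $L\geq3\nu$ be integers. Let $h$ be a real polynomial such that $h(r^\nu y_1,ry_2)=r^Lh(y_1,y_2)$ and
\begin{equation}\label{ineq}
\big|h_{22}+y_2^{2\nu-2}h_{11}\big|\leq2|y_2|^{\nu-1}h_{12}\qquad\text{on }\R^2 .
\end{equation}
Then $h\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $h\not\equiv0$. By \eqref{ineq}, $h_{12}\geq0$. If $h_{12}\equiv0$, then $h_{11}$ depends only on $y_1$, $h_{22}$ depends only on $y_2$, and $h_{22}=-y_2^{2\nu-2}h_{11}$. So $h_{11}$ is constant. Its weight is $L-2\nu>0$, so $D^2h=0$ and $h=0$. Hence $h_{12}\not\equiv0$.

Condition \eqref{ineq} is convex in $h$. It is preserved when $h$ is replaced by $-h(-y_1,y_2)$ or by $-h(y_1,-y_2)$. After averaging over these symmetries, we may assume that $h$ is odd in each variable, and still $h_{12}\not\equiv0$. Integrating $h_{12}$ shows that $h>0$ in the open first quadrant.

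Let $y_1^ky_2^l$ be the monomial of $h$ with the smallest $l$. Suppose that $l\geq3$. For $y_1=1$ and $y_2\to0$, the left side of \eqref{ineq} is then comparable to $|y_2|^{l-2}$, while the right side is $O(|y_2|^{l-2+\nu})$. This is impossible. So $l=1$ and $L=k\nu+1$, where $k\geq3$ is odd. We can therefore write
\[
h=y_2H(y_1,z),\qquad z=y_2^\nu/\nu ,
\]
where $H$ is a homogeneous polynomial of degree $k$, odd in $y_1$, with $H(1,0)>0$.

For $y_2>0$, \eqref{ineq} implies $h_{22}-2y_2^{\nu-1}h_{12}+y_2^{2\nu-2}h_{11}\leq0$. Dividing by $y_2^{\nu-1}$, we obtain
\begin{equation}\label{H}
\nu z(H_{zz}-2H_{1z}+H_{11})+(\nu+1)H_z-2H_1\leq0\qquad\text{for }z\geq0 .
\end{equation}
Put $\chi(z)=H(1-z,z)$, which is positive on $[0,1)$. On the line $y_1=1-z$ we have $\chi'=H_z-H_1$, and Euler's identity gives $H_1=k\chi-z\chi'$. With $\lambda=1/\nu$ and $\mu=1-\lambda$, inequality \eqref{H} becomes
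\[
\big(z^{1+\lambda}e^{-\mu z}\chi'\big)'+\mu k\,z^\lambda e^{-\mu z}\chi\leq0 .
\]
Multiply by $\psi^2/\chi$, where $\psi$ is Lipschitz with compact support in $[0,1)$, and integrate by parts. Since $\chi'(\psi^2/\chi)'\leq(\psi')^2$, we get
\[
\mu k\int_0^1z^\lambda e^{-\mu z}\psi^2\,dz\leq\int_0^1z^{1+\lambda}e^{-\mu z}(\psi')^2\,dz .
\]
By approximation this holds for $\psi=(1-z)e^{\mu z/2}$. We evaluate both integrals and multiply by $(\lambda+2)(\lambda+3)$. The result is
\[
\frac{2\mu k}{1+\lambda}\leq\lambda+3-\mu+\frac{\mu^2}{2(\lambda+4)},\qquad\text{and so}\qquad2k\,\frac{\nu-1}{\nu+1}<2+\frac2\nu+\frac18 .
\]
This fails if $\nu\geq3$ and $k\geq3$. It also fails if $\nu=2$ and $k\geq5$.

There remains the case $\nu=2$, $k=3$, in which $H=Ay_1z^2+By_1^3$ for real numbers $A,B$. Then \eqref{H} reads
\[
(10A+12B)\,y_1z-10Az^2-6By_1^2\leq0\qquad\text{for all }y_1\in\R,\ z\geq0 .
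\]
So this quadratic form is negative semidefinite, and its discriminant
\[
(10A+12B)^2-240AB=100A^2+144B^2
\]
is not positive. Hence $A=B=0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{BC} J. Bao and J. Chen, \emph{Optimal regularity for convex strong solutions of special Lagrangian equations in dimension 3}, Indiana Univ. Math. J. 52 (2003), 1231--1249.

\bibitem{BOS} A. Bhattacharya, G. Orriols and A. Skorobogatova, \emph{Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.

\bibitem{BS} A. Bhattacharya and R. Shankar, \emph{Optimal regularity for Lagrangian mean curvature type equations}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{CSY} J. Chen, R. Shankar and Y. Yuan, \emph{Regularity for convex viscosity solutions of special Lagrangian equation}, Comm. Pure Appl. Math. 76 (2023), 4075--4086.

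\bibitem{Fan} Z. Fan, \emph{Geometric regularity for semi-convex viscosity solutions to the special Lagrangian equation}, arXiv:2609.07458.

\bibitem{G} V. M. Gichev, \emph{A note on common zeroes of Laplace--Beltrami eigenfunctions}, Ann. Global Anal. Geom. 26 (2004), 201--208.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{H} M. Haskins, \emph{Special Lagrangian cones}, Amer. J. Math. 126 (2004), 845--871.

\bibitem{MS} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024), 2929--2945.

\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1179--1188.

\bibitem{S} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

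\bibitem{U} J. Urbas, \emph{Regularity of generalized solutions of Monge--Amp\`ere equations}, Math. Z. 197 (1988), 365--393.

\bibitem{WY1} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013), 1157--1177.

\bibitem{WY2} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. 136 (2014), 481--499.

\bibitem{WaY1} M. Warren and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. 62 (2009), 305--321.

\bibitem{WaY2} M. Warren and Y. Yuan, \emph{Hessian and gradient estimates for three dimensional special Lagrangian equations with large phase}, Amer. J. Math. 132 (2010), 751--770.

\bibitem{Y} Y. Yuan, \emph{A priori estimates for solutions of fully nonlinear special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 261--270.

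\end{thebibliography}

\end{document}
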